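\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bw}{\mathrm{bw}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\cm}{\mathrm{cm}}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\bf Proof:~}}{$\Box$\medskip}

\begin{document}

\begin{center}
{\Large Linear Time Constant-Factor Approximation and

Near-Linear Time Approximation Scheme

for Branch-Decomposition of Planar Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Let $G$ be a planar graph of $n$ vertices and $\delta>0$ a constant. We show that, given $k$, one can find in $O(n)$ time either a branch-decomposition of $G$ of width at most $(2+\delta)k$ or a $(k+1)\times\ceil{\frac{k+1}{2}}$ cylinder minor. The best previous bound, by Gu and Xu, was $\min\{O(n\log^3n),O(nk^2)\}$. No search over $k$ is needed, so the branchwidth $\bw(G)$ and the largest cylinder minor are approximated within $2+\delta$ in $O(n)$ time. This settles the problem left open by Gu and Xu. We also go below the factor two: a branch-decomposition of width at most $(1+\eps)\bw(G)$ can be found in $n(\eps^{-1}\log n)^{O(1)}$ time, and an optimal one in $n(\bw(G)\log n)^{O(1)}$ time.

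\medskip
\noindent{\bf Key words:} Branch-decomposition, cylinder minor, planar graphs, linear time algorithm, approximation scheme.

\section{Introduction}

Branch-decompositions were introduced by Robertson and Seymour \cite{RS91}. Branchwidth and treewidth satisfy $\bw(G)\le\tw(G)+1\le\frac32\bw(G)$ whenever $\bw(G)\ge2$. Dynamic programming over a decomposition typically takes time exponential in its width, so both the width and the time spent finding the decomposition matter.

For general graphs, deciding $\bw(G)\le k$ is NP-complete \cite{ST94}. It takes linear time for fixed $k$ \cite{BT97}, with a constant exponential in $k$. For planar graphs, Seymour and Thomas \cite{ST94} decide it in $O(n^2)$ time, and Gu and Tamaki \cite{GT08} construct an optimal decomposition in $O(n^3)$ time.

Faster algorithms for planar graphs lose a constant factor, and usually certify their answer by a minor. A $g\times h$ cylinder is the Cartesian product of a cycle on $g$ vertices and a path on $h$ vertices. Let $\cm(G)$ be the largest $g$ such that $G$ has a $g\times\ceil{g/2}$ cylinder minor. Gu and Tamaki \cite{GT12} prove that a $(k+1)\times\ceil{\frac{k+1}{2}}$ cylinder minor forces $\bw(G)>k$, and that its absence forces $\bw(G)\le2k$ for planar $G$ and $k\ge2$. In \cite{GT11} they find this minor or a decomposition of width $(c+1+\delta)k$ in $O(n^{1+1/c})$ time. Kammer and Tholey \cite{KT16} find a tree-decomposition of width $O(k)$, $k=\tw(G)$, in $O(nk^2\log k)$ time. Gu and Xu \cite{GX} find the minor or a decomposition of width $(2+\delta)k$ in $\min\{O(n\log^3n),O(nk^2)\}$ time, with a further factor $\log k$ if $k$ is not given. They ask whether constant-factor approximation is possible in $O(n)$ time. Our first result answers this with no loss in the ratio.

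\begin{theorem}\label{t:lin}
Let $\delta>0$ be a constant and $G$ a planar graph of $n$ vertices.
\begin{enumerate}
\item[(a)] Given $k\ge2$, one can find in $O(n)$ time either a branch-decomposition of width at most $(2+\delta)k$ or a $(k+1)\times\ceil{\frac{k+1}{2}}$ cylinder minor.
\item[(b)] One can find in $O(n)$ time a branch-decomposition of width at most $(2+\delta)\bw(G)$ and, if $\bw(G)\ge5$, a $g\times\ceil{g/2}$ cylinder minor with $g\ge\bw(G)/(2+\delta)$.
\end{enumerate}
\end{theorem}

To our knowledge, no ratio below two was known in near-linear time. We obtain every ratio above one.

\begin{theorem}\label{t:ptas}
Given a planar graph $G$ of $n$ vertices and $0<\eps<1$, a branch-decomposition of width at most $(1+\eps)\bw(G)$ can be found in $n(\eps^{-1}\log n)^{O(1)}$ time.
\end{theorem}

Its proof rests on an exact algorithm which is near-linear in $n$ and polynomial in the width.

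\begin{theorem}\label{t:exact}
Given a planar graph $G$ of $n$ vertices and $k\ge2$, one can find a branch-decomposition of width at most $k$, or conclude that $\bw(G)>k$, in $n(k\log n)^{O(1)}$ time.
\end{theorem}

For Theorem~\ref{t:lin} we keep the layering of \cite{GT11,GX}, where the deep components of a layer are cut off by short cycles. As in the crest separator method of \cite{KT16,GX}, we divide the layer along shortest paths into a tree of pieces. Two ingredients are added. First, by looking $\Theta(\delta k)$ levels further down, we need to treat only $O(n/k^2)$ components, instead of the $O(n/k)$ of \cite{GX}. Second, everything on one side of a separator can be replaced, in linear time, by a subgraph of $O(k^2)$ edges with the same boundary distances. This is related to the unit-Monge property used in \cite{AGMW18}, and we compute the subgraph with the algorithm of Eisenstat and Klein \cite{EK13}.

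For Theorem~\ref{t:exact}, the closest work is by Korhonen and Oum \cite{KO26}. They split an arbitrary connectivity function along cuts whose sides are titanic in the sense of \cite{RS91}, until the pieces have size $2^{O(k)}$. We borrow their idea of splitting a set while its order can be decreased. We show that in the plane only $k^{O(1)}$ splittings have to be tested, and that pieces of size $k^{O(1)}$ can be reached.

For Theorem~\ref{t:ptas} we reweight the graph so that its width becomes polylogarithmic, and then use the exact algorithm. The reweighting uses portals on shortest path separators \cite{Tho04}; paths with few crossings are used in a similar spirit in \cite{CC25}. The analysis adapts the antipodalities of \cite{ST94}.

Section 2 fixes notation and states the results we quote. Theorems~\ref{t:lin}, \ref{t:exact} and \ref{t:ptas} are proved in Sections 3, 4 and 5, in this order. Section 6 states what remains open.

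\section{Preliminaries}

A {\em branch-decomposition} of a graph or hypergraph $G$ is a tree whose internal nodes have degree three and whose leaves are the edges of $G$. Each link of the tree splits $E(G)$ into two sets. The {\em width} is the maximum, over the links, of the number of vertices incident with both sets, and $\bw(G)$ is the minimum width. Our problems can be solved block by block, so we assume that $G$ is a simple biconnected plane graph.

A {\em noose} is a simple closed curve meeting $G$ only in vertices. Its length is the number of vertices on it, and it {\em induces} the set of edges on either of its sides. The {\em normal distance} of two vertices is the least number of segments into which the vertices cut a curve that joins them and avoids the edges. The same definitions apply to plane hypergraphs, whose edges are drawn as disks.

\begin{lemma}[\cite{GT11}; Lemma 1 in \cite{GX}]\label{l:cyl}
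Let $A_2\subseteq A_1\subseteq E(G)$ be noose-induced, with $G[A_2]$ biconnected. Suppose that $V(E(G)\setminus A_1)$ and $V(A_2)$ have normal distance at least $h$, and that every noose separating $E(G)\setminus A_1$ from $A_2$ has length greater than $k$. Then a $(k+1)\times h$ cylinder minor can be found in linear time.
\end{lemma}

\begin{lemma}[\cite{GT12,Tam03}; Lemma 2 in \cite{GX}]\label{l:rad}
Suppose that every edge of a plane hypergraph has at most $k$ vertices, and every vertex is within normal distance $d$ of a given edge. Then a branch-decomposition of width at most $k+2d$ can be found in linear time.
\end{lemma}

Let $R$ be a connected plane multigraph with face set $F$. For $X\subseteq F$, let $\ol X=F\setminus X$, let $R[X]$ consist of the edges incident with $X$, and let $\partial X$ be the set of edges with $X$ on exactly one side. The {\em order} of $X$ is $\lambda(X)=|\partial X|$. Thus $\lambda$ is the cut function of the dual graph, and
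\[
\lambda(X\cap Y)+\lambda(X\cup Y)\le\lambda(X)+\lambda(Y),\qquad
\lambda(X\setminus Y)+\lambda(Y\setminus X)\le\lambda(X)+\lambda(Y).
\]
We write $+$ for the symmetric difference of sets. Every even subgraph is the boundary of two complementary sets, its {\em sides}. The sides of a closed walk are those of the edges it uses an odd number of times.

A set of faces is {\em connected} if it is connected in the dual. It is a {\em disk} if its boundary is a cycle, that is, if it and its complement are nonempty and connected. To {\em contract} a connected set is to contract it in the dual. For a disk this deletes its interior from $R$, and it preserves biconnectivity.

A {\em carving} of $R$, or of its dual, is a tree with internal degree three and leaf set $F$. It {\em displays} the two sets defined by each link. Its width is the largest order of a displayed set, and $w(R)$ is the minimum width. A carving of a subset $X$ is a rooted binary tree with leaf set $X$, and it displays the sets below its nodes, including $X$.

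The {\em radial graph} of $G$ has a black vertex for each vertex of $G$, a white vertex for each face, and an edge for each incidence. It is biconnected and bipartite. Its faces are $4$-cycles, and we identify them with the edges of $G$. Its cycles are nooses of $G$ of half the length.

\begin{lemma}[\cite{ST94}]\label{l:ST}
(a) If $R$ is the radial graph of $G$, then $w(R)=2\bw(G)$, and a carving of width $W$ is a branch-decomposition of width at most $W/2$.
(b) A biconnected plane multigraph has an optimal carving which displays only disks.
(c) An optimal carving of a plane multigraph can be found in polynomial time.
\end{lemma}

At an internal node of a carving as in (b), the three disks partition $F$. By Euler's formula, their boundaries are the three cycles of a {\em theta graph}, which consists of three internally disjoint paths with common ends.

\begin{lemma}[\cite{RS91,GGRW06}]\label{l:tangle}
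Let $\lambda$ be the cut function of a multigraph on $F$ with all degrees at most $K$. If no carving has width at most $K$, then there is a {\em tangle}: every set of order at most $K$ can be labelled {\em small} or {\em big} so that complementary sets get different labels, singletons are small, and no three small sets cover $F$.
\end{lemma}

In a tangle, a set of order at most $K$ contained in the union of two small sets is small.

\begin{lemma}[\cite{EK13}]\label{l:EK}
The following can be computed in linear time.
(a) In a plane graph with unit lengths: a shortest path tree, and a sequence of parent changes which turns it successively into shortest path trees rooted at all vertices of the outer face.
(b) A minimum $st$-cut in a planar graph with unit capacities.
\end{lemma}

\begin{lemma}[\cite{BSW15}]\label{l:GH}
A Gomory--Hu tree of an edge-weighted planar graph of $N$ vertices can be computed in $N\log^{O(1)}N$ time. This is a tree on the vertices in which each link $uv$ defines a minimum $uv$-cut of the graph.
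\end{lemma}

\section{$O(n)$ time algorithm}

In this section $R$ is the radial graph of $G$, $0<\delta\le1$, and hidden constants may depend on $\delta$. Assume for now that $k\ge k_0=\ceil{18/\delta}$. Let $i$ be the least odd integer not below $\delta k/4$, and put
\[
h=\ceil{(k+1)/2},\qquad m=i+2h+2 .
\]

\subsection{Levels and regions}

The algorithm works on a disk $D$ with $\lambda(D)\le2k$. The {\em level} of a vertex is its distance in $R[D]$ from the black vertices of $\partial D$. Adjacent vertices have consecutive levels, and white vertices have odd levels. For $j\ge1$, a {\em $j$-region} is a component of the set of faces of $D$ whose vertices all have level at least $j$. We use two facts.

\begin{itemize}
\item[(R1)] A $j$-region is a disk whose boundary alternates between levels $j$ and $j+1$. Distinct regions have edge-disjoint boundaries.
\item[(R2)] Contracting disjoint regions does not change the level of any remaining vertex.
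\end{itemize}

For (R1), a face with a vertex of level below $j$ is connected to $\ol D$ through the faces around a descending path. Each boundary edge of a $j$-region lies on such a face, which is a $4$-cycle. For (R2), a remaining vertex which loses a descending edge has level $j+1$ and lies on the boundary of a contracted $j$-region. It can descend along that boundary instead.

Let $Z$ be an $m$-region inside an $i$-region $X$. Put $\mu(Z)=\min\{\lambda(A):Z\subseteq A\subseteq X\}$, and call a set attaining the minimum {\em tight for $Z$}. A tight set is a disk, since discarding a component or filling a hole would decrease its order.

\begin{lemma}\label{l:wit}
If $\mu(Z)>2k$, then a $(k+1)\times h$ cylinder minor can be found in $O(n)$ time.
\end{lemma}
\begin{proof}
The white vertices of $Z$ form a connected set of faces of $G$. Let $Q$ be the cycle of $G$ which bounds their union on the side of $\ol D$. Apply Lemma~\ref{l:cyl} with $A_1=X$ and with $A_2$ the set of edges on or inside $Q$. Both sets are noose-induced, $G[A_2]$ is biconnected, and $Z\subseteq A_2\subseteq X$. The black vertices of $\partial X$ have level $i+1$ and the vertices of $V(A_2)$ have level at least $m-1$, so the normal distance is at least $h$. A separating noose of length at most $k$ would induce a set between $Z$ and $X$ of order at most $2k$.
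\end{proof}

\subsection{Separating many regions at once}

\begin{lemma}\label{l:pres}
Let $H$ be a connected bipartite plane graph whose outer face is bounded by a cycle $a_0,\dots,a_{b-1}$. In $O(|E(H)|+b^2)$ time one can find a subgraph with $O(b^2)$ edges which contains this cycle and preserves all distances between its vertices.
\end{lemma}
\begin{proof}
Let $d$ denote distance in $H$, and read indices modulo $b$. For each $j$, let $t_j$ be the last vertex $t$ of the sequence $a_{j+1},a_{j+2},\dots,a_{j-1}$ with $d(a_{j+1},t)<d(a_j,t)$. Let $P_j$ be a shortest path from $a_{j+1}$ to $t_j$. The subgraph consists of the outer cycle, all $P_j$, and a shortest path from $a_0$ to each $a_l$. Each of these paths has at most $b/2$ edges.

Suppose that the distances from $a_j$ are preserved, and let $t$ be on the outer cycle. As $H$ is bipartite, $d(a_{j+1},t)=d(a_j,t)\pm1$. If the sign is plus, we go from $a_{j+1}$ to $t$ through $a_j$. Otherwise $a_j,a_{j+1},t,t_j$ occur in this cyclic order, possibly with coincidences. So a shortest path $Q$ from $a_j$ to $t$ in the subgraph meets $P_j$ in a vertex $z$. We have
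\[
d(a_{j+1},z)=d(a_j,t_j)-1-d(z,t_j)\le d(a_j,z)-1 .
\]
Following $P_j$ to $z$ and then $Q$ to $t$ takes at most $d(a_j,t)-1$ edges, as required.

To find the paths, add for each $l$ a vertex $c_l$ in the outer face, adjacent to $a_l$ and $a_{l+1}$, and run Lemma~\ref{l:EK}(a). When the root is $a_j$, the parent of $c_l$ tells which of $a_l,a_{l+1}$ is closer to $a_j$. This gives all $d(a_j,a_l)$ in $O(b)$ time. Each path is then read from the parent pointers in $O(b)$ time.
\end{proof}

Fix an $i$-region $X$. Its {\em band} $B$ is obtained from $R[X]$ by contracting all $m$-regions.

\begin{lemma}\label{l:sep}
Let $p$ of the $m$-regions in $X$ be given as {\em targets}. In $O(|E(B)|+pk^2)$ time one can find either a target $Z$ with $\mu(Z)>2k$, or disjoint disks of order at most $2k$ which cover the targets. These disks are unions of faces of $B$, each is tight for some target, and contracting them preserves the distances in $B$ between the remaining vertices.
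\end{lemma}
\begin{proof}
Put a vertex $r$ in the outer face of $B$, join it to the vertices of level $i$, and triangulate. Call the added edges {\em virtual} and the others {\em real}. Let $T$ be a spanning tree in which each vertex of level $i$ has parent $r$, and each vertex of higher level has a real edge to a parent one level lower. It has depth $O(k)$.

A non-tree edge $e$ and the two tree paths from its ends to $r$ form a closed walk $\sigma_e$. The complement of $\sigma_e$ in the sphere consists of two open disks, the {\em flanks} of $e$. We regard a flank as a plane graph cut open along $\sigma_e$, so that it is bounded by a cycle of length $O(k)$. A closed walk avoiding $r$ {\em surrounds} a point if the point and $r$ are on different sides of it. Since a flank is simply connected, we have:

\begin{itemize}
\item[($*$)] Rerouting a subwalk within a flank, keeping its ends and avoiding $r$, does not change whether the walk surrounds a given point outside that flank.
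\end{itemize}

{\em Step 1: some tight set for a target $Z$ has its boundary in $B$.}
Choose a tight set whose boundary $C$ has the fewest edges outside $B$. Suppose that $C$ has an edge inside an $m$-region $Z'\ne Z$. This edge has an end of level at least $m+1$. The cycle $\partial Z'$ is the sum of the fundamental cycles of its non-tree edges, so one of these edges, $e$, has $Z$ and $Z'$ in different flanks.

Since $C$ surrounds $Z$, it meets $\sigma_e$. Take the subwalk of $C$ which contains the edge inside $Z'$, has its ends on $\sigma_e$, and otherwise lies in the flank of $Z'$. If its ends have levels $a$ and $b$, its length is at least $2(m+1)-a-b$. The boundary of the flank contains a real walk with the same ends, whose levels first rise and then fall and never exceed $m+1$. This walk lies in $B$ and is no longer. By ($*$), rerouting along it gives a closed walk surrounding $Z$. That walk contains a cycle surrounding $Z$, which contradicts the choice of $C$.

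{\em Step 2: shrinking the flanks.}
The duals of the non-tree edges form a tree on the triangles, of maximum degree three. Choose one triangle in each target. Select all links of this tree which are incident with a chosen triangle, or with a branching node of the subtree spanned by the chosen triangles. There are $O(p)$ selected links. They cut the tree into $O(p)$ pieces, each incident with at most three selected links.

For each flank of a selected link we compute a {\em core}. This is a subgraph with $O(k^2)$ edges which contains the boundary and preserves those distances between boundary vertices, measured along real edges, that are at most $2k$.

A flank consists of one piece and at most two smaller flanks, so we treat the flanks in order of inclusion. Replace the smaller flanks by their cores. Replace each virtual boundary edge by a path of length $2k+1$ or $2k+2$, with the parity that keeps the graph bipartite, and delete the other virtual edges. Apply Lemma~\ref{l:pres} to the component containing the boundary, and restore the virtual boundary edges. All graphs are kept with their embeddings, so the time is $O(k^2)$ plus the size of the piece. Each piece is used at most three times, which gives $O(|E(B)|+pk^2)$ in total.

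{\em Step 3: finding tight sets.}
The complement of the chosen triangle of a target $Z$ consists of at most three flanks. Let $L$ be the union of the triangle and their cores. By Step 1 and ($*$), if $\mu(Z)\le2k$ then $L$ has a real cycle of length $\mu(Z)$ surrounding $Z$. A shortest real cycle of $L$ surrounding $Z$ is a minimum cut in a dual graph, and Lemma~\ref{l:EK}(b) finds it in $O(k^2)$ time. So we either learn that $\mu(Z)>2k$ and stop, or obtain a set $S_Z$ tight for $Z$.

{\em Step 4: making the sets disjoint.}
We maintain disjoint disks, each tight for a target called its {\em centre}. Let $Z$ be an uncovered target. Start from $A=S_Z$, add each old disk whose centre lies in $S_Z$, and remove each other old disk. Let $W$ be an old disk. If its centre is in $A$, then $\lambda(A\cap W)\ge\lambda(W)$, so $\lambda(A\cup W)\le\lambda(A)$. If not, then $\lambda(W\setminus A)\ge\lambda(W)$, so $\lambda(A\setminus W)\le\lambda(A)$. Hence the final set is tight for $Z$. It becomes a new disk and absorbs the old disks it contains.

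We find the new disk by a search from $Z$ in the dual, treating each old disk as one node. When the search steps between two faces outside the old disks, membership in $S_Z$ changes exactly at the edges of $\partial S_Z$. When it crosses the boundary of an old disk, we test membership of the face or centre reached. To do so, we count the edges of $\partial S_Z$ on its path to the outer face in a fixed spanning tree of the dual. This takes $O(k)$ time with constant-time ancestor tests. Every such crossing is on the boundary of an absorbed disk or of the new disk, so there are $O(pk)$ tests in all. Each face is absorbed once, and the time bound follows.

Finally, a path of $B$ across one of the disks splits it into two parts, one of which contains the centre. By tightness, the path is at least as long as the boundary arc of the other part. So contracting the disks preserves distances.
\end{proof}

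\subsection{Algorithm for Theorem~\ref{t:lin}}

Call an $m$-region $Z$ {\em heavy} if there is a chain $Z=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_i$ in which each $Z_j$ is an $(m+j)$-region of order greater than $2k$. The following procedure is first called on the disk of all faces but one.

\medskip
\noindent{\bf Procedure} Layers($D$)\\
{\bf Input:} A disk $D$ with $\lambda(D)\le2k$.\\
{\bf Output:} A branch-decomposition of the hypergraph in which $\ol D$ is one edge, or a region with $\mu>2k$.
\begin{enumerate}
\item Explore $D$ by breadth first search up to level $m+i+2$. Trace the boundaries of the $j$-regions for $i\le j\le m+i$, and find their nesting.
\item In each $i$-region apply Lemma~\ref{l:sep}, with the heavy regions as targets. If it returns a region $Z$ with $\mu(Z)>2k$, report $Z$. Otherwise let $\cal A$ be the family of all disks returned.
\item In each $m$-region not covered by $\cal A$, take the maximal regions of order at most $2k$ among the $j$-regions with $m\le j\le m+i$. Add them to $\cal A$.
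\item Replace $\ol D$ and each member of $\cal A$ by a hyperedge on the black vertices of its boundary, and apply Lemma~\ref{l:rad}. Call Layers($A$) for each $A\in\cal A$, and join the decompositions at the corresponding leaves.
\end{enumerate}

\noindent{\bf Proof of Theorem~\ref{t:lin}:}
The members of $\cal A$ are disjoint and have order at most $2k$. By the definition of heavy regions, they cover all $(m+i)$-regions. So every vertex remaining in Step 4 has level at most $m+i+1$. By (R2) and the last statement of Lemma~\ref{l:sep}, the contractions do not change these levels. Lemma~\ref{l:rad} therefore gives width at most
\[
k+m+i+1=k+2h+2i+3\le2k+\delta k/2+9\le(2+\delta)k .
\]
Joining decompositions does not increase the width. If a region is reported, Lemma~\ref{l:wit} gives the cylinder.

Let $e$ be the number of faces of $D$ which have a vertex with level between $i-1$ and $m+i+1$. Apart from the breadth first search, Steps 1 and 3 take $O(e)$ time. The chains of distinct heavy regions consist of distinct regions. By (R1), each heavy region therefore owns more than $2ki$ boundary edges. So there are $O(e/k^2)$ heavy regions, and Step 2 also takes $O(e)$ time.

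A call thus takes time linear in the number of faces it explores. Every $A\in\cal A$ lies in an $i$-region, so the level of each of its vertices drops by at least $i-1=\Omega(k)$ in the next call. A face is explored only when its level is $O(k)$, hence in $O(1)$ calls. This proves (a) for $k\ge k_0$.

If $k<k_0$, run the algorithm with $k_0$. A cylinder for $k_0$ contains the one we want as a minor. Otherwise the branchwidth is bounded. Then an optimal decomposition \cite{BT97} and a largest cylinder minor \cite{ALS91} can be found in linear time, and by \cite{GT12} one of them is a valid answer.

For (b), make $k$ a global variable, initially $k_0$. When Step 2 reports a region, record it, replace $k$ by $\floor{(1+\delta)k}$, and repeat Steps 1 and 2 on the same disk. The breadth first search is resumed, not restarted. Since $i$ and $m+i$ are both $\Theta(k)$ and $k$ grows geometrically, a face is counted in $e$ in only $O(1)$ attempts of one call. Since $k$ never decreases, a face is still explored in only $O(1)$ calls. The total time is $O(n)$.

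If no region was reported, the branchwidth is bounded and we finish as above. Otherwise, apply Lemma~\ref{l:wit} to the last recorded region only. This gives a $g\times\ceil{g/2}$ cylinder minor, and the decomposition has width at most $(2+\delta)(1+\delta)g$. As $g\le\bw(G)$, rescaling $\delta$ proves (b). $\Box$

\section{$n(k\log n)^{O(1)}$ time exact algorithm}

Theorem~\ref{t:exact} follows from Lemma~\ref{l:ST}(a) and the next lemma, applied to the dual of the radial graph with $K=2k$.

\begin{lemma}\label{l:exact}
Let $K\ge2$, and let $M$ be a connected loopless planar multigraph with $N$ vertices and maximum degree at most $K$. In $N(K\log N)^{O(1)}$ time one can find a carving of $M$ of width at most $K$, or conclude that there is none.
\end{lemma}

When $M$ is biconnected, we embed it and let $R$ be its dual. Then the vertices of $M$ are the faces of $R$, and $R$ is biconnected. We first recall a standard uncrossing argument.

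\begin{lemma}\label{l:restr}
Let $v\in W\subsetneq V(M)$, and suppose that $\lambda(W)\le\lambda(Z)$ whenever $v\in Z\subseteq W$. In a carving of $M$, delete the leaves in $W\setminus\{v\}$ and rename $v$ as $W$. The result is a carving of $M/W$ of no larger width.
\end{lemma}
\begin{proof}
A displayed set $Z$ not containing $v$ becomes $Z\setminus W$. Since $\lambda(W\setminus Z)\ge\lambda(W)$, we have $\lambda(Z\setminus W)\le\lambda(Z)$.
\end{proof}

\subsection{Replacing a disk}

Let $X$ be a disk of $R$ with boundary $C$ and $|C|\le K$. A {\em triple} consists of edge sets $J_1,J_2,J_3$ of $R[X]$ with $J_1+J_2+J_3=\emptyset$, all of whose odd-degree vertices are on $C$. A triple $J'$ {\em dominates} $J$ if, for each $j$, the sets $J'_j$ and $J_j$ have the same odd-degree vertices and $|J'_j|\le|J_j|$.

A {\em web} consists of five paths in $R[X]$, each of length between $0$ and $K$. They are a path $P_0$ from a vertex $u$ to a vertex $v$, paths $P_1,P_2$ from $u$ to vertices $a_1,a_2$ of $C$, and paths $Q_1,Q_2$ from $v$ to vertices $b_1,b_2$ of $C$. Its triple is
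\[
(P_1+P_0+Q_1,\quad P_2+P_0+Q_2,\quad P_1+P_2+Q_1+Q_2).
\]
A path with both ends on $C$, and three paths from one vertex to $C$, are special webs in which some of the five paths are trivial.

Fix $a_1,a_2,b_1,b_2$ and upper bounds in $\{0,\dots,K\}$ on the lengths of $P_1,P_2,Q_1,Q_2$. If there is a web with these data, choose one with $P_0$ shortest and call it {\em standard}. It is found by five breadth first searches, so all $O(K^8)$ standard webs take $|R[X]|K^{O(1)}$ time. The triple of any web whose paths are edge-disjoint is dominated by the triple of a standard web.

A subgraph of $R[X]$ {\em imitates} $X$ if it contains $C$ and, for each standard web, a triple dominating the triple of that web. We call $X$ {\em solid} if $C$ alone imitates $X$. A single face is solid.

\begin{lemma}\label{l:repl}
Let $R$ be biconnected with $w(R)\le K$, and let $\cal P$ be a partition of the disk $X$ into connected classes. Suppose that the edges of $R[X]$ which are not interior to a class imitate $X$. Suppose also that, after contracting the classes, $X$ has a carving of width at most $K$. Then the contracted graph has a carving of width at most $K$.
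\end{lemma}
\begin{proof}
Otherwise the contracted graph has a tangle by Lemma~\ref{l:tangle}. By induction along its carving, $X$ is small. Call a set of faces of $R$ {\em light} if it agrees outside $X$ with some small set. Single faces and subsets of $X$ are light. Complementary sets are not both light, since otherwise two small sets and $X$ would cover all faces.

Take a carving of $R$ of width at most $K$ which displays only disks, and let $Z$ be displayed. We claim that $Z$ or $\ol Z$ is light. If $\partial Z\subseteq R[X]$, one of them is contained in $X$. Otherwise, the edges of $\partial Z$ interior to $X$ form paths with ends on $C$. Replace each of these paths by an edge set of the imitating subgraph that is no larger and has the same odd-degree vertices, adding modulo two. We get an even subgraph with at most $K$ edges, none of them interior to a class. It differs from $\partial Z$ by the boundary of a subset of $X$. So it bounds a union of classes and outside faces which agrees with $Z$ outside $X$. This set or its complement is small, which proves the claim.

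Direct each link away from its light side. Some internal node is a sink, so three light disks $Z_1,Z_2,Z_3$ partition the faces. If $\partial Z_1\subseteq R[X]$, then $Z_1\subseteq X$, because $\ol{Z_1}$ is not light. Then $X$ and small sets agreeing with $Z_2$ and $Z_3$ outside $X$ cover all faces, which is impossible. Hence no $\partial Z_j$ lies in $R[X]$.

Take the edges of the theta graph $\partial Z_1\cup\partial Z_2\cup\partial Z_3$ which are interior to $X$, and cut them apart at the vertices of $C$. Each resulting piece is a tree with at most two branching vertices, both of degree three. So it is a web with edge-disjoint paths. Up to order, its triple consists of its intersections with the three cycles $\partial Z_j$. Replace each such triple by a dominating one in the imitating subgraph.

As before, we get sets $Z'_j$ of the contracted graph, of order at most $K$, which agree with $Z_j$ outside $X$. Each is small, since $\ol{Z_j}$ is not light. Their boundaries sum to $\emptyset$, and $Z'_1+Z'_2+Z'_3$ contains $\ol X$. So this sum is the set of all faces, and three small sets cover all faces, a contradiction.
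\end{proof}

In particular, contracting a solid disk of order at most $K$ preserves the property $w(R)\le K$.

\begin{lemma}\label{l:split}
Let $X$ be a disk with $\lambda(X)\le K$. In $|R[X]|K^{O(1)}$ time one can partition $X$ into solid disks and find a carving of $X$ which has these disks as leaves, width at most $K$, and depth $O(K^2)$.
\end{lemma}
\begin{proof}
We first show how to conclude that $X$ is solid, or else cover it by at most three subsets of order less than $|C|$. Consider the triple $J$ of a standard web. Two complementary edge sets of $C$ have the same odd-degree vertices as $J_j$. Let $\beta_j$ be the smaller one, and let $Y_j\subseteq X$ have boundary $J_j+\beta_j$.

If $|J_j|<|\beta_j|$ for some $j$, then $Y_j$ and $X\setminus Y_j$ both have order less than $|C|$. So assume $|\beta_j|\le|J_j|$ for all $j$. The sum $\beta_1+\beta_2+\beta_3$ is $\emptyset$ or $C$. If it is $\emptyset$, then $\beta$ dominates $J$. If it is $C$ and $|C\setminus\beta_j|\le|J_j|$ for some $j$, then complementing this $\beta_j$ gives a dominating triple in $C$. In the remaining case, $\lambda(Y_j)\le|J_j|+|\beta_j|<|C|$ for all $j$. Moreover $Y_1+Y_2+Y_3$ has boundary $C$, so the $Y_j$ cover $X$. If no standard web yields a cover, $X$ is solid.

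For two sets $Y,Y'$ of a cover, one of $Y\setminus Y'$ and $Y'\setminus Y$ has order less than $|C|$. So we can turn the cover into a partition. If a component of a part encloses other faces, move them into that part; this only removes boundary edges. Now each part has order less than $|C|$ and consists of fewer than $K$ pairwise nonadjacent disks. Combine these disks part by part, in a tree of depth $O(K)$ and width at most $K$, and recurse on each disk. The order decreases at every step, so the recursion has depth at most $K$.
\end{proof}

\subsection{Algorithm for Theorem~\ref{t:exact}}

Let $c$ be a sufficiently large constant.

\medskip
\noindent{\bf Procedure} Carve($M$)\\
{\bf Input:} A multigraph $M$ as in Lemma~\ref{l:exact}.\\
{\bf Output:} A carving of width at most $K$, or failure.
\begin{enumerate}
\item If $M$ is not biconnected, treat its blocks separately. If $N\le cK^{14}$, use Lemma~\ref{l:ST}(c), and fail if the width exceeds $K$.
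\item Let $s=\floor{N/(7K^2)}$. Partition a spanning tree of $M$ into subtrees with between $s$ and $2Ks$ vertices. Among the minimum cuts between pairs of subtrees, find one of order at most $K$. Fail if there is none.
\item Apply Lemma~\ref{l:split} to both sides of this cut. Let $M_0$ be obtained by contracting all the solid disks, and let $T$ be the resulting carving of $M_0$.
\item Compute a Gomory--Hu tree of $M_0$. For each node $Y$, contract in $M$ each of the branches $W_1,\dots,W_d$ of this tree at $Y$. Call the result $M_Y$.
\item In each $M_Y$, contract the classes of the partition $\cal P$ defined below, and call Carve on the result. Expand the classes, and join the carvings of the graphs $M_Y$ along the Gomory--Hu tree.
\end{enumerate}

We define $\cal P$. A minimum cut between two connected sets in a connected graph has connected sides. So the cut of Step 2 and the sets $W_j$ are disks, $M_Y$ is biconnected, and $X=\{W_1,\dots,W_d\}$ is a disk of $M_Y$ of order $\lambda(Y)\le K$.

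Let $Y_j$ be the neighbour of $Y$ in $W_j$. As $W_j$ is a minimum cut between $Y_j$ and $Y$, Lemma~\ref{l:restr} applies to it with $v=Y_j$. Hence the subtree of $T$ spanned by $Y,Y_1,\dots,Y_d$, rooted at $Y$, gives a carving $T_X$ of $X$ of width at most $K$ and depth $O(K^2)$.

Mark the $O(K^9)$ faces of $X$ which are incident with an edge of $\partial X$ or of a standard web. The maximal subtrees of $T_X$ with no marked leaf number $O(K^{11})$. Each displays a set of order at most $K$, which has at most $K$ components. The classes of $\cal P$ are these components and the marked single faces. Thus $|{\cal P}|=O(K^{12})$.

Restricting $T_X$ to one of these components gives a carving of it of width at most $K$, because the component is not adjacent to the rest of its set. These carvings are used to expand the classes. Similarly, $T_X$ gives a carving of $X$ of width at most $K$ with the classes as leaves.

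\medskip
\noindent{\bf Proof of Lemma~\ref{l:exact}:}
Carvings of two subgraphs that share one cut vertex $v$ are joined by merging their leaves $v$ into a node and attaching a new leaf $v$ to it. The new displayed sets have order at most $\deg(v)\le K$. By this and the discussion above, any carving returned has width at most $K$, and all degrees stay at most $K$.

Suppose that $M$ has a carving of width at most $K$. We show that the procedure does not fail. The blocks of $M$ have such carvings. In Step 2, some set of order at most $K$ has at least $N/3$ vertices on each side. Its boundary splits at most $K$ subtrees, and these contain at most $2K^2s<N/3$ vertices. So each side contains a whole subtree, and Step 2 succeeds.

Fix $Y$. Solidity of a disk is unaffected by contracting disks disjoint from it. By Lemma~\ref{l:repl}, we can therefore contract all the solid disks other than $Y$, one after another, keeping width at most $K$. By Lemma~\ref{l:restr}, we can then contract $W_1,\dots,W_d$. So $M_Y$ has a carving of width at most $K$. No edge of $\partial X$ or of a standard web is interior to a class of $\cal P$. Hence Lemma~\ref{l:repl} shows that contracting the classes also keeps width at most $K$. By induction, no recursive call fails.

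We bound the time. Step 2 considers $O(K^4)$ pairs and needs at most $K+1$ augmenting paths for each. Every link of the Gomory--Hu tree is crossed by at most $K$ edges. So the graphs $M_Y$ can be built in $O(KN)$ total time, by routing each edge along its path in that tree. The carving $T_X$ takes $O(dK^2)$ time. By Lemmas~\ref{l:GH} and \ref{l:split}, one call takes $N(K\log N)^{O(1)}$ time, excluding recursion.

Each solid disk lies on one side of the cut of Step 2, so $|Y|\le N-s$. A recursive instance thus has at most $N-s+O(K^{12})\le N-s/2$ vertices, and the recursion has depth $O(K^2\log N)$. Finally,
\[
\sum_Y\bigl(|V(M_Y)|-2\bigr)=N-2,
\]
and neither contraction nor splitting into blocks increases this sum. So the instances with at least three vertices have total size $O(N)$ at each depth. $\Box$

\section{Near-linear time approximation scheme}

Let $R$ again be the radial graph of $G$, and put $w=w(R)$. For weights $\omega:E(R)\to\{0,1,2\}$, let $\lambda_\omega$, $w_\omega$ and $d_\omega$ denote the weighted order, width and distance. We first show that distances control the width.

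\begin{lemma}\label{l:stab}
Let $r\ge1$ be an integer. If $d_\omega(u,v)\le r$ for all vertices $u,v$ at distance at most $w/2$ in $R$, then $w_\omega\le2r+6$.
\end{lemma}
\begin{proof}
Put $K'=2r+6\ge8$, and suppose that $w_\omega>K'$. Take a tangle for $\lambda_\omega$ and $K'$. We claim that each vertex $x$ has a face $y(x)$ which lies on the big side of every closed walk through $x$ of weight at most $K'$.

Take a shortest path tree for $\omega$ rooted at $x$. Consider the fundamental cycles of the non-tree edges $uv$ with $d_\omega(x,u)+\omega(uv)+d_\omega(v,x)\le K'$. Their big sides are subtrees of the dual spanning tree, and any two big sets intersect. So all these big sides have a common face, which we take as $y(x)$.

Now let a closed walk through $x$ have weight at most $K'$. Close each of its initial segments by the tree path back to $x$. These closed walks have weight at most $K'$, and consecutive ones differ by nothing or by one of the cycles above. By induction, the side of each of them not containing $y(x)$ is small, since it is the sum of two small sets. This proves the claim.

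Take an optimal unweighted carving which displays only disks. Let $C$ bound a displayed disk, and let $x,x'$ be adjacent on $C$. Every vertex of $C$ is within $\omega$-distance $r$ of $x$. So each edge of $C$, with the tree paths from its ends to $x$, forms a closed walk of weight at most $2r+2$. Adding the edge $xx'$ twice gives a closed walk through $x$ and $x'$ of weight at most $K'$, with the same sides. Hence this walk does not separate $y(x)$ from $y(x')$. These walks sum to $C$, so $C$ does not separate them either.

Thus the faces $y(x)$, $x\in C$, all lie on one side of $C$. Direct the corresponding link towards that side. No leaf is a sink, since single faces are small. At an internal node the three cycles have a common vertex $x$, and the link of the disk containing $y(x)$ is directed away from the node. So the tree has no sink, which is impossible.
\end{proof}

\begin{lemma}\label{l:weights}
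Let $K\ge1$ and $0<\eps<1$. Either $K=(\eps^{-1}\log n)^{O(1)}$, or one can find in $n(\eps^{-1}\log n)^{O(1)}$ time an integer $\rho\ge1$ and weights $\omega:E(R)\to\{0,1,2\}$ such that:
\begin{enumerate}
\item[(a)] $K/\rho=O(\eps^{-3}\log^6n)$ and $\rho\le\eps K$;
\item[(b)] the edges of weight $0$ form a forest, and $\lambda(X)\le\rho\lambda_\omega(X)$ for all $X$;
\item[(c)] $\rho\,d_\omega(u,v)\le d(u,v)+O(\eps K)$ whenever $d(u,v)\le K$, where $d$ is distance in $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Break ties between paths of equal length by giving the $j$th edge the length $1+2^{-j-1}$. Then shortest paths are unique in every subgraph, and two shortest paths of the same graph meet in a common subpath or not at all. A breadth first search can follow this rule with an $O(\log n)$ overhead: two tree paths are compared by the least edge index in their symmetric difference, which is found with jump pointers.

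{\em Cells.} Fix a shortest path tree of $R$. We build a hierarchy of connected induced subgraphs, called {\em cells}, starting from $R$. Each cell $D$ has a {\em spine}, which is the nonempty part in $D$ of a tree path to the root. The children of $D$ are the components left after deleting the spine. The spines of the proper ancestors of a cell $D\ne R$ form a subtree which contains the root and all neighbours of $D$.

Contract this subtree and apply the Lipton--Tarjan lemma \cite{LT79}. It gives two tree paths to the root whose removal leaves components of $D$ with at most $2|V(D)|/3$ vertices. We use the first for the spine of $D$, and what is left of the second for the spine of the child containing it. So the hierarchy has $\Delta=O(\log n)$ generations and is built in $O(n\log n)$ time. Every vertex is on exactly one spine, and every spine is a shortest path of $R$.

Put
\[
\ell=\floor{\eps K/\Delta},\qquad q=\ceil{K/\ell}=O(\Delta/\eps),\qquad \rho=\floor{\eps K/(\Delta^4q^2)} .
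\]
If $\ell=0$ or $\rho=0$, then $K=(\eps^{-1}\log n)^{O(1)}$. Otherwise (a) holds.

{\em Lanes.} Cut each spine into {\em segments} of $\ell$ vertices, the last possibly shorter. The first vertex of a segment is its {\em portal}. A ball of radius $O(K)$ meets $O(q)$ segments of any one spine.

The spine of $D$ is a {\em lane} of $D$. Further, take a portal $a$ of this spine and a segment $I$ of the spine of a proper ancestor. The shortest path in $D$ from $a$ to a vertex with a neighbour in $I$ is a lane of $D$, provided that its length is at most $2K$. Each portal starts $O(\Delta q)$ lanes. They are found by one search of radius $2K$, and each vertex is visited by $O(\Delta q)$ searches. This gives the time bound.

{\em Weights.} Order the lanes so that those of a cell precede those of its descendants, with the spine first in each cell. A vertex is {\em owned} by the first lane containing it. A {\em run} is a maximal subpath of a lane whose vertices are owned by that lane. Along each run give every $\rho$th edge weight $1$ and the other edges weight $0$. All edges outside the runs get weight $2$.

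The edges of weight $0$ form disjoint paths, possibly trivial, which cover the vertices. Let $g(v)\le\rho-1$ be the distance from $v$ to the first vertex of its path. Since $\partial X$ is an even subgraph, its edges of weight $0$ are the sum of the paths leading from the ends of its other edges to the corresponding first vertices. Hence
\[
\lambda(X)\le\sum_{uv\in\partial X,\ \omega(uv)>0}\bigl(1+g(u)+g(v)\bigr).
\]
Each term is at most $2\rho$. It is at most $\rho$ when $\omega(uv)=1$, because then $u$ or $v$ is a first vertex. This proves (b).

{\em The weight of a lane.} Let $Q$ be a subpath, of length at most $2K$, of a lane of $D$. We claim that
\begin{equation}\label{e:lane}
\omega(Q)\le|Q|/\rho+O(\Delta^3q^2).
\end{equation}
The owners of the vertices of $Q$ are lanes of $D$ or of its ancestors. Only $O(\Delta^2q^2)$ such lanes meet $Q$, since each of them is a spine or starts at a portal within distance $4K$ of the first vertex of $Q$.

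Let $Q'$ be one of them, a lane of the cell $A$. It is a shortest path of $A$, so it meets the spine of each cell between $A$ and $D$ in at most one subpath. Hence $Q'\cap D$ consists of at most $\Delta+1$ subpaths. Each is a shortest path of $D$, so it meets $Q$ in at most one common subpath. Cut $Q$ at the ends of all these $O(\Delta^3q^2)$ common subpaths. Each resulting piece lies in a single run, and consecutive pieces are joined by one edge. This proves (\ref{e:lane}).

{\em Proof of (c).} Let $P$ be a shortest path from $u$ to $v$. Let $D^*$ be the lowest cell containing $P$, and let $z$ be a vertex of $P$ on its spine. We replace $P[u,z]$ as follows, and treat $P[v,z]$ in the same way.

Start at $x=u$, and let $D$ be the cell whose spine contains $x$. If $D=D^*$, go from $x$ to $z$ along the spine, which is no longer than $P[x,z]$. Otherwise let $x'$ be the first vertex of $P[x,z]$ outside $D$. It lies in a segment $I$ of the spine of a proper ancestor of $D$, at or below $D^*$. Go from $x$ to the portal $a$ of its segment, follow the lane from $a$ towards $I$, step into $I$, and go along $I$ to $x'$. This lane exists because $\ell+|P[x,x']|\le2K$, and the detour adds at most $3\ell$ edges. Continue from $x'$.

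There are at most $\Delta$ such steps. The new walk from $u$ to $v$ has length at most $|P|+6\Delta\ell$, and consists of $O(\Delta)$ subpaths of lanes and single edges. By (\ref{e:lane}),
\[
\rho\,d_\omega(u,v)\le|P|+6\Delta\ell+O(\rho\Delta^4q^2)=|P|+O(\eps K).
\]
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:ptas}:}
Use Theorem~\ref{t:lin}(b) to find $K$ with $w\le K\le3w$, and apply Lemma~\ref{l:weights}. If $K=(\eps^{-1}\log n)^{O(1)}$, Theorem~\ref{t:exact} gives an optimal decomposition within the time bound.

Otherwise, Lemma~\ref{l:stab} and parts (a) and (c) give
\[
\rho\,w_\omega\le w+O(\eps K),\qquad w_\omega=O(\eps^{-3}\log^6n).
\]
Let $M$ be the dual of $R$ with each edge $e$ repeated $\omega(e)$ times. It is planar and has maximum degree at most $8$. It is connected because the edges of weight $0$ form a forest of $R$. Run Lemma~\ref{l:exact} on $M$ with bounds $8,9,\dots$ until it succeeds. This takes $n(\eps^{-1}\log n)^{O(1)}$ time and gives a carving of weighted width at most $\max\{8,w_\omega\}$.

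By (b), the unweighted width of the same carving is at most $w+O(\eps K)=(1+O(\eps))w$. Lemma~\ref{l:ST}(a) and rescaling $\eps$ finish the proof. $\Box$

\section{Concluding remarks}

Section 3 works equally with $h=k+1$. It then gives, in $O(n)$ time, a branch-decomposition of width at most $(3+\delta)k$ or a $(k+1)\times(k+1)$ cylinder minor, and hence a grid minor of that size. By the relation between the two widths, the value $\tw(G)+1$ of a planar graph is approximated within $3+\delta$ in linear time, and within $\frac32+\eps$ in near-linear time.

We have not obtained the ratio $1+\eps$ and linear time together. One way to do so would be to prove Lemma~\ref{l:weights} in linear time with $K/\rho$ bounded by a function of $\eps$ alone. It also remains open whether the branchwidth of a planar graph can be computed exactly in near-linear time for all values of the width. The exponents in Theorems~\ref{t:ptas} and \ref{t:exact} are large, and we have not tried to reduce them.

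\end{document}
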